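\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title[Conformal martingales for all exponents]
{Subordination with one-sided conformality: sharp constants for all
exponents and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be differentially subordinate to $X$. Borichev, Janakiraman and
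Volberg found the best constant in $\|Y\|_p\le C\|X\|_p$ when $Y$ is a
planar conformal martingale and $1<p\le2$, and when $X$ is a planar
conformal martingale and $p\ge2$. We settle the remaining cases. If $Y$
is conformal and $p\ge2$, the best constant is $w_p/(\sqrt2(1-w_p))$. If
$X$ is conformal and $0<p\le2$, it is $\sqrt2(1-w_p)/w_p$. Here $w_p$ is
the largest zero in $(0,1)$ of the solution of the Laguerre equation
with $\Lambda(1)=1$, $\Lambda'(1)=p$. In particular, the estimate
$\sqrt{p(p-1)/2}$ of Ba\~nuelos and Janakiraman is not optimal for any
$p>2$. More generally, for all real $a,b\ge1$ and all $p>0$ we find the
best constant for continuous Hilbert space valued martingales $X$ and
$Y$ whose covariances have effective rank at least $a$ and $b$. It is
finite exactly when $p+a>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much Burkholder's $L^p$ inequality improves
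when the increments of one or both martingales are spread over several
directions. We work on a filtered probability space satisfying the usual
conditions. Unless stated otherwise, $X$ and $Y$ are continuous local
martingales with values in real separable Hilbert spaces. We write
$\qv X$ for the sum of the quadratic variations of the coordinates of
$X$, and
$$
\|X\|_p=\sup_\tau\,(\bE|X_\tau|^p)^{1/p},\qquad 0<p<\infty,
$$
where $\tau$ runs over bounded stopping times. For a martingale and
$p\ge1$ this is the usual norm. We say that $Y$ is \emph{differentially
subordinate} to $X$, and write $Y\ll X$, if $|Y_0|\le|X_0|$ and
$\qv X-\qv Y$ is nondecreasing. By Burkholder's theorem \cite{Bu1,Bu2}
(see \cite{Wa} for continuous time), $Y\ll X$ implies
$$
\|Y\|_p\le(p^*-1)\|X\|_p,\qquad 1<p<\infty,\quad
p^*=\max\Bigl\{p,\frac p{p-1}\Bigr\},
$$
and the constant cannot be lowered.

Our upper bounds use Burkholder's method. One looks for a function $U$
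lying above the obstacle $V(x,y)=y^p-c^px^p$ that turns the moduli of the
two martingales into a local supermartingale with nonpositive initial
value. The least $c$ for which this can be done depends on the class of
martingales allowed, and the work consists in finding $U$ for that $c$.

\section{Conformal martingales: earlier results}\label{earlier}

An $\bR^d$-valued martingale $Z$ is \emph{conformal} if
$\qv{Z_i,Z_j}=\delta_{ij}\qv Z/d$. Planar conformal martingales appear
in the stochastic representation of the Beurling--Ahlfors transform, as
was noticed by Ba\~nuelos and Wang \cite{BW}. Ba\~nuelos and Janakiraman
exploited this by rescaling Burkholder's function. Part (1) below is
their result \cite{BaJ}; for part (2) see \cite{BJV2,JV}.

\begin{theorem}\label{thmBJ}
Let $X,Y$ be $\bR^2$-valued and $Y\ll X$.
\begin{enumerate}
\item If $Y$ is conformal and $p\ge2$, then
$\|Y\|_p\le\sqrt{p(p-1)/2}\,\|X\|_p$.
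\item If $X$ is conformal and $1<p\le2$, then
$\|Y\|_p\le\sqrt{2/(p(p-1))}\,\|X\|_p$.
\end{enumerate}
\end{theorem}

In the two complementary ranges, Borichev, Janakiraman and Volberg
\cite{BJV1} obtained sharp constants. Let $L_p$ be the solution of the
Laguerre equation
\begin{equation}\label{Lag}
rL''(r)+(1-r)L'(r)+pL(r)=0
\end{equation}
that is analytic at $0$ with $L_p(0)=1$, and let $z_p$ be its smallest
positive zero.

\begin{theorem}[\cite{BJV1}]\label{thmBJV}
Let $X,Y$ be $\bR^2$-valued martingales on the filtration of a planar
Brownian motion, with $Y\ll X$. The best constant in
$\|Y\|_p\le C\|X\|_p$ is
\begin{enumerate}
\item $z_p/(\sqrt2(1-z_p))$, if $Y$ is conformal and $1<p\le2$;
\item $\sqrt2(1-z_p)/z_p$, if $X$ is conformal and $p\ge2$.
\end{enumerate}
\end{theorem}

The case where both martingales are conformal was solved in \cite{BJV2}
for $d=2$, $p\ge2$, and by Ba\~nuelos and Os\c ekowski \cite{BO} for all
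$d\ge2$ and $p>0$. The paper \cite{BO} also treats two Bessel processes
of the same real dimension $d>1$, for which the constant is finite
exactly when $p+d>2$.

Theorems~\ref{thmBJ} and~\ref{thmBJV} were used to estimate the $L^p$
norm of the Beurling--Ahlfors transform. That norm has now been shown to
equal $p^*-1$ by a non-probabilistic argument \cite{AAB}, so we do not
return to it. The argument of \cite{AAB} does not address the martingale
questions below.

\section{The remaining questions and the main results}

Theorem~\ref{thmBJV} leaves two questions.
\begin{enumerate}
\item What is the best constant when $Y$ is conformal and $p>2$? This is
asked in \cite{BJV1}; see also \cite[Problem 3]{Ba}.
\item What is the best constant when $X$ is conformal and $0<p<2$?
\end{enumerate}
To our knowledge, Theorem~\ref{thmBJ} gives the best estimates available
so far, and it is pointed out in \cite{BJV1} that their optimality was
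unknown.

Both answers come from \eqref{Lag}, with the boundary condition moved to
the other end of the interval. Let $\Lambda_p$ be the solution of
\eqref{Lag} on $(0,1]$ with
$$
\Lambda_p(1)=1,\qquad \Lambda_p'(1)=p,
$$
and let $w_p$ be its largest zero in $(0,1)$.

\begin{theorem}\label{planar}
Let $Y\ll X$.
\begin{enumerate}
\item {\rm(}Left hand side conformality{\rm)} If $Y$ is a planar
conformal martingale, $X$ is arbitrary and $2\le p<\infty$, then
$$
\|Y\|_p\le\frac1{\sqrt2}\,\frac{w_p}{1-w_p}\,\|X\|_p.
$$
\item {\rm(}Right hand side conformality{\rm)} If $X$ is a planar
conformal martingale, $Y$ is arbitrary and $0<p\le2$, then
$$
\|Y\|_p\le\sqrt2\,\frac{1-w_p}{w_p}\,\|X\|_p.
$$
\end{enumerate}
Both constants are best possible, already when the arbitrary martingale
is real valued and the filtration is that of a planar Brownian motion.
They are strictly smaller than the constants of Theorem~\ref{thmBJ} for
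$p>2$ and for $1<p<2$, respectively.
\end{theorem}

For instance, the constant in (1) is $(p-\frac23)/\sqrt2+O(1/p)$ as
$p\to\infty$. The constant in (2) is about $2.884$ at $p=1$, where the
bound of Theorem~\ref{thmBJ} is infinite.

The proof uses conformality only through an upper bound on the share of
the variance that a single direction can carry. This suggests the
following scale of classes.

\begin{definition}
Let $a\ge1$ be real. A continuous local martingale $X$ has
\emph{effective rank at least $a$}, written $X\in\cM_a$, if
$\qv X-a\qv{X\cdot e}$ is nondecreasing for every unit vector $e$.
\end{definition}

In other words, the trace of the infinitesimal covariance is at least
$a$ times its norm. Every $X$ belongs to $\cM_1$, and the classes
decrease as $a$ grows. An $\bR^d$-valued martingale belongs to $\cM_d$
if and only if it is conformal.

For $p>0$ and real $m,n\ge1$, consider the equation
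\begin{multline}\label{ODE}
s(1-s)F''+\bigl[(n-1)(1-s)^2-(m-1)s^2\bigr]F'\\
+p\bigl[(m-1)s+(n-1)(1-s)\bigr]F=0.
\end{multline}
It has a unique solution $F=F_{p,m,n}$ that is analytic in $|s|<1$ and
satisfies $F(0)=1$, $F'(0)=-p$. Indeed, for $n=1$ one can divide by $s$.
For $n>1$ the origin is a regular singular point with exponents $0$ and
$2-n<1$, and the equation forces $F'(0)=-pF(0)$. The coefficients of
$F=\sum\gamma_js^j$ are given by $\gamma_0=1$, $\gamma_1=-p$ and, for
$j\ge1$,
\begin{multline}\label{rec}
(j+1)(j+n-1)\gamma_{j+1}=\bigl[j(j-1)+(n-1)(2j-p)\bigr]\gamma_j\\
+(n-m)(p+1-j)\gamma_{j-1}.
\end{multline}
We shall see that $F$ vanishes somewhere in $(0,1)$ when $p+m>2$. Let
$\zeta_p(m,n)$ be its smallest zero there, and put
$$
\kappa_p(m,n)=\frac{1-\zeta_p(m,n)}{\zeta_p(m,n)}.
$$

\begin{theorem}\label{main}
Let $a,b\ge1$ and $p>0$. If $p+a>2$, then
\begin{equation}\label{mainineq}
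\|Y\|_p\le C_{p,a,b}\|X\|_p
\end{equation}
for all $X\in\cM_a$ and $Y\in\cM_b$ with $Y\ll X$, where
$$
C_{p,a,b}=\begin{cases}
\sqrt{a/b}\,\big/\,\kappa_p(a,b),& p\le2,\\[2pt]
\sqrt{a/b}\;\,\kappa_p(b,a),& p\ge2.
\end{cases}
$$
The constant is best possible, already for martingales in
$\bR^{\lceil a\rceil}$ and $\bR^{\lceil b\rceil}$ that start at $0$ and
satisfy $\qv X=\qv Y$. If $p+a\le2$, then \eqref{mainineq} holds with no
finite constant.
\end{theorem}

For integers $a,b$, this gives the sharp constant for a conformal
martingale in $\bR^b$ subordinate to a conformal martingale in $\bR^a$.
Taking $a=1$ or $b=1$ solves the one-sided problems in every dimension.
The special cases are as follows.
\begin{itemize}
\item $F_{p,1,1}(s)=1-ps$, which gives Burkholder's constant.
\item $F_{p,1,2}=L_p$, which gives the constants of
Theorem~\ref{thmBJV}.
\item For $m=n$, \eqref{ODE} is the equation of \cite{BO} in the
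variable $2s-1$, and $C_{p,d,d}$ is the constant found there.
\item $F_{p,2,1}(s)=\Lambda_p(1-s)$, so $\kappa_p(2,1)=w_p/(1-w_p)$.
This gives the constants of Theorem~\ref{planar}.
\end{itemize}
The last two assertions of Theorem~\ref{planar}, on the filtration and
on strict improvement, are proved in Remark~\ref{filtration} and
Proposition~\ref{strict}.

The shape of our majorant, a homogeneous solution glued to the obstacle
along a ray, is the one used in \cite{BJV1,BJV2,BO}. The extremal
martingales are modelled on the oppositely driven Bessel processes of
\cite{BO}. The new ingredients are the identity \eqref{key}, which
controls the needed signs for all $p,m,n$ at once, and the decomposition
\eqref{decomp}, which replaces the case analysis of the quadratic form.

\section{Proof of Theorem~\ref{main}: the quadratic form}

For $p=2$ we have $F_{2,m,n}(s)=(1-s)^2-(m/n)s^2$, so $C_{2,a,b}=1$.
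The theorem then follows by localization from the fact that
$|X|^2-\qv X$ and $|Y|^2-\qv Y$ are local martingales, and scaled
Brownian motions give equality. From now on,
$$
q=p-2\ne0.
$$

Call a quadruple $(h,k,\rho,\beta)$ \emph{admissible} if
$0\le h\le1$, $0\le k\le\beta\le1$ and $|\rho|\le hk$. For such a
quadruple and a function $U$ of $x,y>0$, set
$$
\cG U=h^2U_{xx}+2\rho U_{xy}+k^2U_{yy}
+(a-h^2)\frac{U_x}x+(b\beta^2-k^2)\frac{U_y}y.
$$

\begin{proposition}\label{verification}
Let $c>0$ and $V(x,y)=y^p-c^px^p$. Let
$U(x,y)=(x+y)^pg(\frac y{x+y})$, where $g\in C^1(0,1)$ is of class $C^2$
on $(0,z]$ and on $[z,1)$ for some $z\in(0,1)$. Suppose that, for
$x,y>0$,
\begin{enumerate}
\item $U\ge V$;
\item $U\le0$ when $y\le cx$;
\item $\cG U\le0$ for all admissible quadruples, when $y/(x+y)\ne z$.
\end{enumerate}
If $c\sqrt{a/b}\ge1$, then $\|Y\|_p\le c\sqrt{a/b}\,\|X\|_p$ for all
$X\in\cM_a$ and $Y\in\cM_b$ with $Y\ll X$.
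\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and put
$$
x_t=(a|X_t|^2+\varepsilon^2)^{1/2},\qquad
y_t=(b|Y_t|^2+c^2\varepsilon^2)^{1/2},\qquad A=\qv X.
$$
Then $y_0\le cx_0$. Let $d\mu=aX\cdot dX/x$ and $d\nu=bY\cdot dY/y$, and
define nonnegative $\beta,h,k$ and real $\rho$ by
$$
d\qv Y=\beta^2dA,\quad d\qv\mu=h^2dA,\quad d\qv\nu=k^2dA,\quad
d\qv{\mu,\nu}=\rho\,dA.
$$
The definition of $\cM_a$ gives
$a\,d\qv{\int\theta\cdot dX}\le|\theta|^2dA$ for simple predictable
$\theta$, and hence for all locally bounded predictable $\theta$. Thus
$h^2\le a|X|^2/x^2\le1$. Similarly $k\le\beta\le1$, and $|\rho|\le hk$
by the Kunita--Watanabe inequality. So the quadruple is admissible.
By It\^o's formula,
$$
dx=d\mu+\frac{a-h^2}{2x}\,dA,\qquad
dy=d\nu+\frac{b\beta^2-k^2}{2y}\,dA.
$$
Since $g'$ is locally absolutely continuous, It\^o's formula also
applies to $g(s_t)$, where $s=y/(x+y)$. The set $\{t:s_t=z\}$ is null
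for $d\qv s$, so we may take a one-sided limit for $g''(z)$; see
\cite[Chapter VI, \S1]{RY}. The product rule now gives
$$
dU(x,y)=U_x\,d\mu+U_y\,d\nu+\tfrac12\,\cG U\,dA,
$$
and $\cG U\le0$ by (3) and continuity.

Let $\tau$ be a bounded stopping time and
$\tau_R=\inf\{t:|X_t|+|Y_t|+A_t\ge R\}$. On $\{\tau_R>0\}$ the point
$(x_t,y_t)$ stays in a compact subset of the open quadrant up to time
$\tau_R$. Hence, by (1) and (2),
$$
\bE\bigl[V(x_{\tau\wedge\tau_R},y_{\tau\wedge\tau_R});\,\tau_R>0\bigr]
\le\bE\bigl[U(x_0,y_0);\,\tau_R>0\bigr]\le0.
$$
Letting $\varepsilon\to0$, we get
$$
b^{p/2}\,\bE\bigl[|Y_{\tau\wedge\tau_R}|^p;\,\tau_R>0\bigr]
\le c^pa^{p/2}\|X\|_p^p.
$$
Fatou's lemma as $R\to\infty$ finishes the proof.
\end{proof}

\section{The extremal setting: $h=k=\beta=1$, $\rho=-1$}\label{odesection}

We first solve the equation $\cG U=0$ for this one quadruple. The
solution will be used with $(m,n)=(a,b)$ and with $(m,n)=(b,a)$. So in
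this section $m,n\ge1$ are arbitrary subject to
$$
m+q>0,
$$
and $F=F_{p,m,n}$.

\subsection{Reduction to one variable}
For $x>0$ and $y\ge0$ put
$$
u(x,y)=(x+y)^pF\Bigl(\frac y{x+y}\Bigr),\qquad D=\partial_y-\partial_x.
$$
On the segment $x=1-s$, $y=s$, the operator $D$ is $d/ds$, and
$$
u_x=pF-sF',\qquad u_y=pF+(1-s)F'.
$$
Therefore \eqref{ODE} is equivalent to
\begin{equation}\label{PDE}
D^2u+(m-1)\frac{u_x}x+(n-1)\frac{u_y}y=0.
\end{equation}
Since $u_y(x,0)=0$, the functions
$$
P=\frac{u_x}x,\qquad Q=\frac{u_y}y
$$
are real analytic up to $y=0$. They are homogeneous of degree $q$. For
the rest of this section we restrict all functions to the segment, and a
prime denotes $d/ds$. We have
\begin{equation}\label{euler}
pF=x^2P+y^2Q,\qquad F'=yQ-xP.
\end{equation}
Put
$$
S=mP+nQ,\qquad T=(m+q)P+nQ,\qquad G=yQ'.
$$
Equation \eqref{PDE} reads $F''=P+Q-S$. Differentiating the second
identity in \eqref{euler}, and then the first, we find
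\begin{equation}\label{firstorder}
S-xP'+yQ'=0,\qquad x^2P'+y^2Q'=qF'.
\end{equation}
Since $x+y=1$, it follows that
\begin{equation}\label{solved}
xP'=qF'+yS,\qquad G=qF'-xS=qyQ-xT.
\end{equation}
At $s=0$ this gives $T=0$, so
$$
P(0)=p>0,\qquad Q(0)=-p(m+q)/n<0.
$$
Finally, Euler's identity $xQ_x+yQ_y=qQ$ and $Q'=Q_y-Q_x$ give
$Q_x=qQ-G$. Hence
\begin{equation}\label{mixed}
u_{xy}=y(qQ-G).
\end{equation}

\subsection{The main identity}

\begin{lemma}\label{keylemma}
Let $\omega(s)=x^{m-1}y^ne^{(m-n)s}$. Then, for $0<s<1$,
\begin{equation}\label{key}
(\omega G)'=-q\,\omega\,\Bigl[(m-1)\frac yx+n-1\Bigr]Q.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{solved}, $G'=qF''+S-xS'$. By \eqref{firstorder},
$xS'=m(G+S)+nxG/y$. Since $F''=-(m-1)P-(n-1)Q$, we obtain
$$
G'=-(m-1)T-q(n-1)Q-\Bigl(m+\frac{nx}y\Bigr)G.
$$
Substituting $T=(qyQ-G)/x$ gives
$$
G'+\Bigl(m+\frac{nx}y-\frac{m-1}x\Bigr)G
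=-q\Bigl[(m-1)\frac yx+n-1\Bigr]Q.
$$
The coefficient of $G$ on the left is $\omega'/\omega$.
\end{proof}

\subsection{The first zero and the signs before it}

\begin{proposition}\label{signs}
The function $F$ has a smallest zero $\zeta$ in $(0,1)$. On $(0,\zeta]$,
\begin{equation}\label{signlist}
Q<0<P,\qquad F'<0,\qquad qP'\le0\le qQ',\qquad q\,u_{xy}\le0.
\end{equation}
Moreover, $\kappa=(1-\zeta)/\zeta$ satisfies
\begin{equation}\label{kappabound}
q\,(n\kappa^2-m-q)>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $[0,s_1)$ be the maximal subinterval of $[0,1)$ on which $F>0$ and
$Q<0$. On $(0,s_1)$, \eqref{euler} gives $x^2P>-y^2Q>0$ and $F'<0$.
Since $\omega G$ vanishes at $0$, \eqref{key} gives $qG\ge0$. Then
\eqref{solved} gives
\begin{equation}\label{Tsign}
qxT=q^2yQ-qG<0.
\end{equation}
We claim that $s_1<1$ and $Q(s_1)<0$.

Suppose $q>0$. Then $T<0$, so $nx^2P>-ny^2Q>(m+q)y^2P$. Thus
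$n(1-s)^2>(m+q)s^2$ on $(0,s_1)$, and $s_1<1$. Assume that $Q(s_1)=0$.
Then $T(s_1)\le0$ gives $P(s_1)\le0$, while $F(s_1)\ge0$ gives
$P(s_1)\ge0$. By \eqref{euler}, $F(s_1)=F'(s_1)=0$. This is impossible,
because $s_1$ is an ordinary point of \eqref{ODE} and $F\not\equiv0$.

Suppose $q<0$. Then $G\le0$, so $Q\le Q(0)<0$ on $[0,s_1)$. Also
$$
F'<-xP<\frac{y^2Q}x\le Q(0)\,\frac{s^2}{1-s}.
$$
The integral of the right side over $(0,1)$ is $-\infty$, and $F>0$ on
$[0,s_1)$. Hence $s_1<1$ and $Q(s_1)\le Q(0)<0$. The claim is proved.

It follows that $F(s_1)=0$, that is, $\zeta=s_1$. Since $Q(\zeta)<0$,
the inequalities $P>0$, $F'<0$, $qG\ge0$ and \eqref{Tsign} hold at
$\zeta$ too. On $(0,\zeta]$, \eqref{solved} and \eqref{mixed} now give
$$
qxS=q^2F'-qG<0,\qquad qxP'=q^2F'+qyS<0,
$$
and $qu_{xy}=y(q^2Q-qG)<0$. This proves \eqref{signlist}. At $s=\zeta$
we have $Q=-\kappa^2P$ by \eqref{euler}, so $qT<0$ is exactly
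\eqref{kappabound}.
\end{proof}

\section{The general case: the majorant}

Assume $p+a>2$. Define a number $c$, a cone $\Gamma$ and a function $U$
on $\Gamma$ as follows.
\begin{itemize}
\item If $p<2$, take $(m,n)=(a,b)$, $c=1/\kappa$,
$\Gamma=\{0<y\le cx\}$ and $U(x,y)=-\alpha\,u(x,y)$.
\item If $p>2$, take $(m,n)=(b,a)$, $c=\kappa$,
$\Gamma=\{0<cx\le y\}$ and $U(x,y)=\alpha\,u(y,x)$.
\end{itemize}
Outside $\Gamma$ put $U=V=y^p-c^px^p$. The constant $\alpha>0$ is chosen
as follows. Both formulas for $U$ vanish on the ray $y=cx$, so both
gradients are normal to it. Both have a positive $y$-component, by
\eqref{signlist}, and both are homogeneous of degree $p-1$. Hence there
is a unique $\alpha>0$ for which they agree along the ray. With this
choice $U$ has the regularity required in
Proposition~\ref{verification}.

In both cases $c\sqrt{a/b}=C_{p,a,b}$, and \eqref{kappabound} becomes
\begin{equation}\label{cbound}
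(a+q)c^2>b\quad\text{if }p<2,\qquad\quad ac^2>b+q\quad\text{if }p>2.
\end{equation}
In particular $C_{p,a,b}>1$.

Write $\cP=U_x/x$ and $\cQ=U_y/y$. By homogeneity, \eqref{signlist} and
\eqref{firstorder} give, in $\Gamma$,
\begin{gather}
\cP<0<\cQ,\qquad D\cP\le0\le D\cQ,\qquad U_{xy}\le0,\label{Usigns}\\
a\cP+b\cQ-xD\cP+yD\cQ=0.\label{Ueq}
\end{gather}
Indeed, for $p<2$ we have $(\cP,\cQ)=-\alpha(P,Q)$. For $p>2$ we have
$(\cP,\cQ)(x,y)=\alpha(Q,P)(y,x)$, and exchanging the variables changes
the sign of $D$.

\subsection{The quadratic form in $\Gamma$}
Since $x\cP_y=U_{xy}=y\cQ_x$, we have
$$
U_{xx}=\cP-xD\cP+U_{xy},\qquad U_{yy}=\cQ+yD\cQ+U_{xy}.
$$
Insert these into $\cG U$ and subtract \eqref{Ueq}. The result is
\begin{multline}\label{decomp}
\cG U=-b(1-\beta^2)\cQ+(1-h^2)\,xD\cP-(1-k^2)\,yD\cQ\\
+(h^2+2\rho+k^2)\,U_{xy}.
\end{multline}
For an admissible quadruple, each of the four terms is nonpositive by
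\eqref{Usigns}.

\subsection{The quadratic form outside $\Gamma$}
Here
$$
\cG V=p(b\beta^2+qk^2)y^q-pc^p(a+qh^2)x^q,
$$
and $y^q\le(cx)^q$ for either sign of $q$. Therefore
$$
\cG V\le\begin{cases}
p(cx)^q\,\bigl(b-(a+q)c^2\bigr),&p<2,\\
p(cx)^q\,\bigl(b+q-ac^2\bigr),&p>2.
\end{cases}
$$
Both expressions are negative by \eqref{cbound}. This completes the
proof of condition (3) of Proposition~\ref{verification}.

\subsection{Majorization}
The difference $\Phi=U-V$ vanishes on the ray $y=cx$ together with its
gradient, and $\Phi_{xy}=U_{xy}$ in $\Gamma$. For $(x,y)\in\Gamma$, let
$\Delta\subset\Gamma$ be the triangle with vertices $(x,y)$, $(x,cx)$
and $(y/c,y)$. Two integrations give
$$
\Phi(x,y)=\int_{cx}^y\int_{t/c}^x\Phi_{xy}(r,t)\,dr\,dt
=-\iint_\Delta U_{xy}\ge0.
$$
This is condition (1). For $y\le cx$ we have $U=-\alpha u\le0$ if $p<2$,
and $U=V\le0$ if $p>2$. This is condition (2).
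Proposition~\ref{verification} now yields \eqref{mainineq}.

\begin{remark}
When $a=1$ and $p>1$, the martingale $X$ may have jumps. That is,
\eqref{mainineq} holds for a c\`adl\`ag local martingale $X$ and a
continuous $Y\in\cM_b$ such that $|Y_0|\le|X_0|$ and $[X]-\qv Y$ is
nondecreasing. Indeed, $d\qv Y\le d\qv{X^c}$ because $Y$ is continuous,
so we may take $A=\qv{X^c}$ in the proof of
Proposition~\ref{verification}. The inequality $\cG U\le0$ with
$\beta=k=\rho=0$ says that $\xi\mapsto
U((|\xi|^2+\varepsilon^2)^{1/2},y)$ is concave. Hence the jump terms in
It\^o's formula \cite[Chapter IV, \S7]{Pr} are nonpositive. After a
further localization of the stochastic integral, the proof ends as
before.
\end{remark}

\section{Sharpness of the constant}

\subsection{The extremal martingales}
We keep the notation of Section~\ref{odesection}.

\begin{proposition}\label{extremal}
For all large $R$ there are martingales $M\in\cM_m$ in
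$\bR^{\lceil m\rceil}$ and $N\in\cM_n$ in $\bR^{\lceil n\rceil}$,
depending on $R$, with the following properties. They start at $0$,
their maximal functions have all moments finite, $\qv M/m=\qv N/n$, and
$$
\lim_{R\to\infty}\frac{\bE|M_\infty|^p}{\bE|N_\infty|^p}=\kappa^p.
$$
\end{proposition}

\begin{proof}
For a vector $\xi\ne0$ put $\theta(\xi)=\xi/|\xi|$, and let $\theta(0)$
be a fixed unit vector. Let $\Pi(\xi)$ be the orthogonal projection onto
the line spanned by $\theta(\xi)$. For $d>1$ put
$\lambda_d=\sqrt{(d-1)/(\lceil d\rceil-1)}\in(0,1]$, and put
$\lambda_1=1$. On $\bR^{\lceil d\rceil}$, the matrix
$\Pi+\lambda_d^2(I-\Pi)$ has trace $d$ and norm $1$.

\emph{Step 1: the martingale $N$.} A stochastic differential equation
with zero drift and a bounded, Borel, symmetric and uniformly positive
definite diffusion coefficient has a weak solution
\cite[Chapter 2, \S6, Theorem 1]{Kr}. Let $N$ be such a solution of
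$$
dN=\bigl[\Pi(N)+\lambda_n(I-\Pi(N))\bigr]\,dW,\qquad N_0=0.
$$
(For integer $n$ it is just Brownian motion.) Then $N\in\cM_n$,
$\qv N_t=nt$, and $B=\int\theta(N)\cdot dN$ is a standard Brownian
motion. The occupation times formula for one coordinate of $N$ shows
that $N_t\ne0$ for almost every $t$. Put $y=|N|$. Applying It\^o's
formula to the convex function $(|N|^2+\delta)^{1/2}$ and letting
$\delta\to0$, we see that $y-B$ is nondecreasing.

\emph{Step 2: the martingale $M$.} Let $W'$ be an independent Brownian
motion in $\bR^{\lceil m\rceil}$. For $t\le1$ put
$M_t=\sqrt{m/\lceil m\rceil}\,W'_t$. Write $x=|M|$ and $\sigma=x+y$.
Fix $r_0$ so large that the event
$$
E=\{x_1>\kappa y_1,\ \sigma_1\le r_0\}
$$
has positive probability. On $E$, continue $M$ for $t\ge1$ by solving
\begin{equation}\label{Meq}
dM=-\theta(M)\,dB+\lambda_m(I-\Pi(M))\,dW'.
\end{equation}
The coefficients are bounded and are smooth away from $0$, so the
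solution exists until it reaches $0$. Until then
$dx=-dB+\frac{m-1}{2x}dt$, and so $\sigma$ is nondecreasing. For
$r\ge r_0$ put
$$
\tau_r=\inf\{t\ge1:\ x_t\le\kappa y_t\ \text{ or }\ \sigma_t\ge r\}
\quad\text{on }E,
$$
and $\tau_r=1$ off $E$. On $E$, during $[1,\tau_r]$, we have
$(1-\zeta)\sigma_1\le x\le\sigma\le r$. Thus $M$ does not reach $0$
there. Also $\tau_r<\infty$, because $|N_t|^2-nt$ is a martingale. The
martingales in the statement are $M$ and $N$ stopped at $\tau_R$. All
their properties except the limit are clear from the construction.

\emph{Step 3: the moments.} Since $u$ is smooth up to $y=0$ and
$u_y(x,0)=0$, the function $(\xi,\eta)\mapsto u(|\xi|,|\eta|)$ is of
class $C^2$ on $\{\xi\ne0\}$. On $E$, for $1\le t\le\tau_r$ and
$N_t\ne0$, the It\^o drift of $u(x_t,y_t)$ is one half of the left side
of \eqref{PDE}. So on $E$ this process is a bounded martingale during
$[1,\tau_r]$, and
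\begin{equation}\label{umart}
\bE\bigl[u(x_{\tau_r},y_{\tau_r});E\bigr]
=\bE\bigl[u(x_1,y_1);E\bigr]=:u_0\in(0,\infty).
\end{equation}
In the cone $x\ge\kappa y$ we have $0\le u\le\sigma^p$, and $u=0$ on the
ray $x=\kappa y$. Hence \eqref{umart} gives
$r^p\,\bP(E,\ \sigma_{\tau_r}=r)\ge u_0$. Since $\sigma$ is
nondecreasing,
$$
\bE\bigl[\sigma_{\tau_R}^p;E\bigr]
\ge\int_{r_0}^Rpr^{p-1}\,\bP(E,\ \sigma_{\tau_R}\ge r)\,dr
\ge pu_0\log\frac R{r_0}.
$$
As $x\ge(1-\zeta)\sigma$ in the cone, it follows that
$\bE x_{\tau_R}^p\to\infty$.

On the other hand, $F>0$ on $[0,\zeta)$ and $F'(\zeta)\ne0$. So there is
a constant $K$ such that $0\le x^p-\kappa^py^p\le Ku(x,y)$ in the cone.
By \eqref{umart},
$$
\bE\bigl|x_{\tau_R}^p-\kappa^py_{\tau_R}^p\bigr|
\le Ku_0+\bE\bigl|x_1^p-\kappa^py_1^p\bigr|.
$$
The right side does not depend on $R$, and the limit follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
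Let $p+a>2$. If $p<2$, apply Proposition~\ref{extremal} with
$(m,n)=(a,b)$ and put $X=M/\sqrt a$, $Y=N/\sqrt b$. If $p>2$, apply it
with $(m,n)=(b,a)$ and put $X=N/\sqrt a$, $Y=M/\sqrt b$. In both cases
$\qv X=\qv Y$ and
$$
\frac{(\bE|Y_\infty|^p)^{1/p}}{(\bE|X_\infty|^p)^{1/p}}
\longrightarrow C_{p,a,b}\qquad\text{as }R\to\infty.
$$
The numerator is at most $\|Y\|_p$. The denominator equals $\|X\|_p$,
because $|X|^p$ is a uniformly integrable submartingale. Indeed, in the
notation of Proposition~\ref{verification} the drift of $x_t^p$ is
$\frac p2x^q(a+qh^2)\,dA\ge0$, and we may let $\varepsilon\to0$. Hence
$C_{p,a,b}$ is best possible.

Finally, let $p+a\le2$. For every $a'>2-p$ we have
$\cM_{a'}\subset\cM_a$, so any constant in \eqref{mainineq} is at least
$C_{p,a',b}$. By \eqref{cbound},
$$
C_{p,a',b}^2>\frac{a'}{a'+p-2},
$$
which tends to infinity as $a'\downarrow2-p$. The proof of
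Theorem~\ref{main} is complete. \qed

\begin{remark}\label{filtration}
Both parts of Theorem~\ref{planar} use $(m,n)=(2,1)$. Then $N$ is a real
Brownian motion. Let $W''$ be a second, independent one. In Step 2 we
may take $M=N+iW''$ for $t\le1$, and replace \eqref{Meq} by
$dM=\theta(M)(-dB+i\,dW'')$, with complex multiplication. The event $E$
still has positive probability, and the rest of the proof is unchanged.
The extremals are then adapted to the planar Brownian motion $(N,W'')$.
\end{remark}

\section{Estimates on the optimal constants}

We first show that the bounds obtained by rescaling Burkholder's
function are not sharp for $p\ne2$. For $m=2$, the right sides below are
the constants of Theorem~\ref{thmBJ}.

\begin{proposition}\label{strict}
Let $m>1$. Then
\begin{align*}
C_{p,1,m}&<\sqrt{\frac{(p-1)(p+m-2)}m},&&p>2,\\
C_{p,m,1}&<\sqrt{\frac m{(p-1)(p+m-2)}},&&1<p<2.
\end{align*}
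\end{proposition}

\begin{proof}
Let $F=F_{p,m,1}$, with $\zeta$ and $\kappa$ as before. Put
$$
\mu=\sqrt{\frac{p+m-2}{p-1}},\qquad v=x+\mu y,\qquad
\varphi=\bigl(x-(p-1)\mu y\bigr)v^{p-1}.
$$
This is the rescaled Burkholder function of \cite{BaJ}. Direct
differentiation gives
\begin{align*}
D^2\varphi&=p(p-1)v^q\Bigl[1-\mu^2-q(\mu-1)^2\frac{\mu y}v\Bigr],\\
\varphi_x&=pv^q(x-q\mu y).
\end{align*}
Since $(p-1)(1-\mu^2)=1-m$, it follows that
$$
\psi:=D^2\varphi+(m-1)\frac{\varphi_x}x
=-pq\,\mu y\,v^q\Bigl[\frac{(p-1)(\mu-1)^2}v+\frac{m-1}x\Bigr].
$$
Thus $q\psi<0$ for $x,y>0$. Let $f(s)=\varphi(1-s,s)$ and
$\omega_0(s)=(1-s)^{m-1}e^{(m-1)s}$. Then $f(0)=1$, $f'(0)=-p$, and by
\eqref{PDE},
$$
\bigl(\omega_0(f'F-fF')\bigr)'=\omega_0\,F\,\psi(1-s,s).
$$
Integrating over $(0,\zeta)$ and using $F'(\zeta)<0$, we get
$qf(\zeta)<0$. This says that
$$
q\Bigl(\kappa-\sqrt{(p-1)(p+m-2)}\Bigr)<0,
$$
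which contains both assertions.
\end{proof}

For $\nu>-1$, let $j_\nu$ be the first positive zero of the Bessel
function $J_\nu$.

\begin{proposition}
Fix $b\ge1$ and $a>1$. As $p\to\infty$,
$$
C_{p,1,b}=\frac1{\sqrt b}\Bigl(p+\frac{b-4}3\Bigr)+O\Bigl(\frac1p\Bigr),
\qquad
\frac{C_{p,a,b}}p\longrightarrow\frac{4(a-1)}{j_{a-2}^2}\sqrt{\frac ab}.
$$
\end{proposition}

\begin{proof}
The function $f(t)=F_{p,b,1}(t/p)$ solves
$$
\Bigl(1-\frac tp\Bigr)f''=(b-1)\Bigl(\frac{tf'}{p^2}-\frac fp\Bigr),
\qquad f(0)=1,\quad f'(0)=-1.
$$
By smooth dependence on the parameter $1/p$, we have in $C^1[0,2]$
$$
f(t)=1-t-\frac{b-1}p\Bigl(\frac{t^2}2-\frac{t^3}6\Bigr)+O(p^{-2}).
$$
Hence $p\,\zeta_p(b,1)=1-\frac{b-1}{3p}+O(p^{-2})$, which gives the
first formula.

For the second, write $F_{p,b,a}(t/p)=\sum\delta_jt^j$. By \eqref{rec},
$$
|\delta_{j+1}|\le K\Bigl(\frac1p+\frac1j\Bigr)
\max\{|\delta_j|,|\delta_{j-1}|\},
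$$
with $K$ depending only on $a,b$. Also by \eqref{rec}, each $\delta_j$
converges as $p\to\infty$ to the corresponding coefficient of
$$
\Gamma(a-1)\bigl((a-1)t\bigr)^{1-a/2}
J_{a-2}\bigl(2\sqrt{(a-1)t}\,\bigr).
$$
The series therefore converge locally uniformly to this function. Its
first positive zero is simple, so
$p\,\zeta_p(b,a)\to j_{a-2}^2/(4(a-1))$.
\end{proof}

For $a=2$, $b=1$ we recover the limit $4\sqrt2/j_0^2$ found in
\cite{BJV1}. For $a=1$, $b=2$ we see that the bound of
Theorem~\ref{thmBJ}(1) exceeds the best constant by $1/(6\sqrt2)+o(1)$.
Numerically, $C_{3,1,2}\approx1.688$ and $C_{4,1,2}\approx2.386$,
whereas that bound gives $1.732$ and $2.449$. At $p=1$ the solution is
explicit:
$$
e\,\Lambda_1(r)=e^r-(1-r)\int_r^1\frac{e^t}t\,dt.
$$
This gives $w_1\approx0.3291$ and $C_{1,2,1}\approx2.884$.

\section{An application to harmonic mappings}

For a mapping $f$ from a domain in $\bR^d$ to a Hilbert space, let
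$|f'|$ and $\|f'\|$ be the Hilbert--Schmidt norm and the operator norm
of its differential.

\begin{corollary}
Let $\Omega\subset\bR^d$ be a bounded domain, let $o\in\Omega$, and let
$\varpi$ be the harmonic measure of $\Omega$ at $o$. Let $f,g$ be
harmonic near $\overline\Omega$. Suppose that $|g(o)|\le|f(o)|$ and that
$$
|g'|\le|f'|,\qquad a\|f'\|^2\le|f'|^2,\qquad b\|g'\|^2\le|g'|^2
\qquad\text{in }\Omega,
$$
where $a,b\ge1$. Then for every $p>\max\{0,2-a\}$,
$$
\int_{\partial\Omega}|g|^p\,d\varpi
\le C_{p,a,b}^p\int_{\partial\Omega}|f|^p\,d\varpi.
$$
\end{corollary}

\begin{proof}
Compose $f$ and $g$ with Brownian motion started at $o$ and stopped on
leaving $\Omega$. This gives bounded martingales $X\in\cM_a$ and
$Y\in\cM_b$ with $Y\ll X$. As in the proof of sharpness, $|X|^p$ is a
submartingale, so $\|X\|_p^p=\int|f|^p\,d\varpi$. Now apply
Theorem~\ref{main}.
\end{proof}

One may take $a=2$ for a holomorphic mapping with values in $\bC^l$, and
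$a=1+K^{-2}$ for a $K$-quasiregular harmonic mapping of a planar domain.
For the gradient of a harmonic function in $\bR^d$, $d\ge2$, one may
take $a=d/(d-1)$, since the Hessian is symmetric and has zero trace. In
this last case the range of exponents is $p>(d-2)/(d-1)$, which is the
range of Stein and Weiss \cite{SW}. We do not claim that the constant in
the corollary is sharp for harmonic mappings.

\end{document}
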